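\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\title{Cartesian Products in the Strong Shape Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem*{introtheorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{convention}{Convention}
\newtheorem{fact}{Fact}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\SSh}{SSh}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
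\newcommand{\rH}{\widetilde{H}}
\newcommand{\from}{\colon}

\begin{document}

\begin{abstract}
Marde\v{s}i\'c asked whether the Cartesian product of a compact metrizable space $X$ and a polyhedron $P$ is their product in the strong shape category. We show that every pair of morphisms to $X$ and $P$ is induced by a morphism to $X\times P$, but that this morphism need not be unique, even when its source is a point. When $X$ is finite-dimensional, we prove that uniqueness holds for all finite-dimensional $P$ if and only if the \v{C}ech cohomology of $X$ commutes with products of local coefficient systems. This condition fails for solenoids and the Hawaiian earring. It holds for all cohomologically locally connected compacta, some of which are not shape dominated by any finite polyhedron.
\end{abstract}

\maketitle

\section{Introduction}

The strong shape category $\SSh$ has topological spaces as objects. A morphism $Z\to Y$ is a homotopy class of coherent maps from $Z$ to an inverse system of polyhedra approximating $Y$. For any spaces $X$, $Y$ and $Z$, the two projections of $X\times Y$ induce a function
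\[
\omega_Z\from \SSh(Z,X\times Y)\to \SSh(Z,X)\times\SSh(Z,Y).
\]
Call $X\times Y$ a \emph{strong product} if $\omega_Z$ is a bijection for every $Z$, that is, if $X\times Y$ is the categorical product of $X$ and $Y$ in $\SSh$.

The Cartesian product of two polyhedra is a strong product, and so is that of two compact Hausdorff spaces. Marde\v{s}i\'c asked about the mixed case: is the Cartesian product of a compactum and a polyhedron a strong product? He divided the question into an existence part, the surjectivity of $\omega_Z$, and a uniqueness part, its injectivity, and he proved existence for metrizable compacta \cite{mardesic-existence}. This article answers the uniqueness part in the negative and identifies the obstruction, which is complete in finite dimensions.

\subsection{Statement of results}
A \emph{compactum} is a compact metrizable space. Polyhedra carry the CW topology and need not be finite. We write $R$ for the \emph{infinite rose}, the wedge of countably infinitely many circles.

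Say that a compactum $X$ is \emph{cohomologically tame} if, for every map $f\from X\to K$ to a CW complex and every family $(L_i)$ of local systems of abelian groups on $K$, the natural map of \v{C}ech cohomology groups
\[
H^n\Big(X;f^*\prod_i L_i\Big)\to\prod_i H^n(X;f^*L_i)
\]
is an isomorphism for all $n$.

\begin{introtheorem}[\ref{thm:main}]
Suppose $X$ is a finite-dimensional compactum. The following are equivalent.
\begin{enumerate}
\item $X\times P$ is a strong product for every finite-dimensional polyhedron $P$.
\item $X\times R$ is a strong product.
\item Every strong shape morphism from a sphere to $X\times R$ is determined by its two projections.
\item $X$ is cohomologically tame.
\end{enumerate}
The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ hold for all compacta.
\end{introtheorem}

The integral cohomology groups of a cohomologically tame compactum are finitely generated, so counterexamples are plentiful. For instance, $X\times R$ is not a strong product if $X$ is a convergent sequence, a solenoid or the Hawaiian earring. In these three cases the failure is visible from a single point.

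\begin{introtheorem}[Corollary \ref{cor:point}]
Suppose $X$ is a compactum with infinitely many components, or a continuum whose fundamental pro-group is not Mittag-Leffler. Then two distinct strong shape morphisms from a point to $X\times R$ have the same projections.
\end{introtheorem}

In the other direction, tameness follows from a local condition.

\begin{introtheorem}[Corollary \ref{cor:clc}]
Suppose $X$ is a finite-dimensional, cohomologically locally connected compactum. Then $X\times Y$ is a strong product for every space $Y$ that has a strong expansion consisting of finite-dimensional polyhedra.
\end{introtheorem}

Section \ref{sec:pro} describes strong shape in terms of pro-spaces and shows that $\omega_Z$ is surjective whenever one factor is a polyhedron. In Section \ref{sec:tame} we prove that tameness is sufficient, by induction over a Postnikov tower. Necessity takes two steps. In Section \ref{sec:rose} we spread a sequence of homotopy classes over the petals of $R$ and show that uniqueness forces them to die. In Section \ref{sec:double} we convert this into a statement about homology by means of a Hurewicz theorem for doubly indexed towers.

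\subsection{Relationship with known product theorems}
Keesling showed that the Cartesian product of compact Hausdorff spaces is a product in the ordinary shape category, and that this can fail for noncompact spaces \cite{keesling}. Dydak and Marde\v{s}i\'c showed that it fails in the ordinary shape category for the dyadic solenoid and $R$ \cite{dydak-mardesic}. Their example is the closest precedent for ours, and we take from it the choice of $R$ as a test polyhedron. It does not decide the question in $\SSh$, since strong shape morphisms to $X$ that differ may agree in ordinary shape.

On the positive side, recall that an FANR is a compactum shape dominated by a finite polyhedron. Marde\v{s}i\'c proved that the Cartesian product of an FANR and a finitistic space is a strong product \cite{mardesic-expansions}, following a theorem of Kodama in ordinary shape \cite{kodama}. Remark \ref{rem:acyclic} shows that FANRs are not the only compacta satisfying the conditions of Theorem \ref{thm:main}. Our proof of $(4)\Rightarrow(1)$ uses the finite dimension of both factors, and we do not know whether either hypothesis can be removed.

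\subsection{Bibliographic remarks}
Inverse systems indexed by sequences of integers, with one entry for each summand of a noncompact space, were used by Marde\v{s}i\'c and Prasolov to study the additivity of strong homology \cite{mardesic-prasolov}. The diagonal argument in Lemma \ref{lem:petals} is in that tradition, and it needs no set-theoretic hypothesis. The description of strong shape through mapping spaces goes back to G\"unther \cite{gunther} and Batanin \cite{batanin}; see also Lurie \cite[\S7.1.6]{lurie}. Lemma \ref{lem:hurewicz} adapts Serre's Hurewicz theorem modulo a class of groups \cite{serre}, as Artin and Mazur did for pro-spaces \cite{artin-mazur}.

\section{Pro-spaces and strong shape}\label{sec:pro}

Let $\Sp$ be the $\infty$-category of spaces, modelled by topological spaces of CW homotopy type. The $\infty$-category $\Pro(\Sp)$ of \emph{pro-spaces} is opposite to the $\infty$-category of those functors $\Sp\to\Sp$ that are small filtered colimits of corepresentable functors. A pro-space $Y$ corresponds to the functor $\Map(Y,-)$. Colimits of pro-spaces correspond to pointwise limits of functors, and cofiltered limits correspond to pointwise filtered colimits. In particular, \emph{finite colimits commute with limits of towers} in $\Pro(\Sp)$.

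For a topological space $Y$ and a space $Q$ of CW homotopy type, let $h_Y(Q)$ be the Kan complex whose $n$-simplices are the maps $Y\times\Delta^n\to Q$.

\begin{fact}\label{fact:ssh}
The functor $h_Y$ corresponds to a pro-space $\sh Y$, and
\[
\SSh(Z,Y)\cong\pi_0\Map(\sh Z,\sh Y),
\]
naturally with respect to continuous maps.
\end{fact}

This is a translation of the definition in \cite[\S\S7--8]{mardesic-book}. Every space $Y$ has a strong expansion $Y\to(Y_\lambda)$ consisting of polyhedra. The two axioms for a strong expansion say that the homotopy fibers of
\[
\colim_\lambda h_{Y_\lambda}(Q)\to h_Y(Q)
\]
are nonempty and connected for every $Q$. Applying this to the function spaces $Q^{S^n}$ shows that the fibers are contractible. Thus $\sh Y=\lim Y_\lambda$ and $\Map(\sh Z,\sh Y)=\holim h_Z(Y_\lambda)$. The components of this homotopy limit are the homotopy classes of coherent maps $Z\to(Y_\lambda)$.

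\begin{convention}
In formulas that take place in $\Pro(\Sp)$ we write $Y$ for $\sh Y$. If $X$ and $Y$ are topological spaces, $X\times Y$ always means the topological product, to which $\sh$ is applied afterwards. Pushouts and fibers are homotopy pushouts and homotopy fibers. We put $|Y|=\Map(\ast,Y)$, so that $\SSh(S^n,Y)=[S^n,|Y|]$.
\end{convention}

\begin{definition}
A \emph{presentation} of a compactum $X$ is a tower $X_0\leftarrow X_1\leftarrow\cdots$ of CW complexes together with an equivalence $\sh X\simeq\lim X_k$. It is \emph{geometric} if the $X_k$ are finite polyhedra, $X$ is their topological inverse limit, and the image of $X$ meets every component of every $X_k$.
\end{definition}

Every compactum $X$ has a geometric presentation with $\dim X_k\leq\dim X$. Indeed, Freudenthal's theorem provides the tower, and an inverse limit of compact polyhedra is a strong expansion \cite[\S\S6--7]{mardesic-book}. A point of $X$ gives compatible basepoints in any presentation.

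For a space $Z$ and a polyhedron $P$, let $Z\otimes P$ be the set $Z\times P$ with the weak topology determined by the subspaces $Z\times P'$, where $P'$ runs over finite subcomplexes. A map on $Z\otimes P$ is a compatible family of maps on products of $Z$ with simplices, so
\begin{equation}\label{eq:tensor}
h_{Z\otimes P}(Q)\simeq\Map(P,h_Z(Q)).
\end{equation}
Equivalently, $\sh(Z\otimes P)$ is the colimit of the constant diagram on $P$ with value $\sh Z$. If $Z$ is compact Hausdorff, then $Z\otimes P=Z\times P$.

The following proposition extends the existence theorem of \cite{mardesic-existence} to arbitrary spaces.

\begin{proposition}\label{prop:existence}
Suppose $X$ and $Z$ are topological spaces and $P$ is a polyhedron. Then $\omega_Z\from\SSh(Z,X\times P)\to\SSh(Z,X)\times\SSh(Z,P)$ is surjective.
\end{proposition}

\begin{proof}
Take $\xi\from\sh Z\to\sh X$ and a map $g\from Z\to P$. Choose a locally finite partition of unity $(\varphi_v)$ on $P$ subordinate to the open stars of the vertices, and define $r\from P\to P$ by $r(p)=\sum_v\varphi_v(p)v$. Then $r$ sends each simplex into itself, so it is homotopic to the identity. Also, each point has a neighborhood that $r$ sends into a finite subcomplex. Hence $z\mapsto(z,rg(z))$ is a continuous map $Z\to Z\otimes P$.

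By \eqref{eq:tensor}, $\xi$ induces a morphism $\sh(Z\otimes P)\to\sh(X\otimes P)$, lying over $\xi$ and over the identity of $P$. The composite
\[
\sh Z\to\sh(Z\otimes P)\to\sh(X\otimes P)\to\sh(X\times P)
\]
has projections $\xi$ and $rg\simeq g$.
\end{proof}

\section{Cohomologically tame compacta}\label{sec:tame}

Let $(X_k)$ be a presentation of a compactum $X$. For a local system $L$ on $X_j$ we have $H^n(X;L)=\colim_k H^n(X_k;L)$, where pullbacks are omitted from the notation. This group is also the sheaf cohomology of $X$ with coefficients in $L$. Any map from $X$ to a CW complex factors up to homotopy through some $X_j$. It is therefore enough to test tameness on families of local systems on the spaces $X_j$.

\begin{lemma}\label{lem:tame-basic}
Suppose $X$ is cohomologically tame and $(X_k)$ is a geometric presentation.
\begin{enumerate}
\item Given local systems $L_i$ on $X_j$ and classes $a_i\in H^n(X;L_i)$, there is a single $k$ such that every $a_i$ comes from $X_k$. In particular, $H^n(X;\Z)$ is finitely generated.
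\item The functor $H^0(X;-)$ commutes with products of local systems of sets on $X_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The family $(a_i)$ is the image of one class with coefficients in $\prod L_i$, and that class comes from some $X_k$. This proves (1).

For (2), let $s_i$ be a section over $X$ of a local system of sets $S_i$, and regard it as a section of the local system $\Z[S_i]$ of free abelian groups. By (1), all the $s_i$ extend over one $X_k$. The extensions take values in $S_i$, because $X$ meets every component of $X_k$. Thus $H^0(X;\prod S_i)\to\prod H^0(X;S_i)$ is surjective. It is injective because a section over $X_k$ is determined by its restriction to $X$.
\end{proof}

For a local system of pointed spaces $\cE$ on $X_j$, that is, a fibration with a section, let $\Gamma(X;\cE)$ be the colimit over $k$ of the spaces of sections of $\cE$ over $X_k$.

\begin{lemma}\label{lem:sections}
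Suppose $X$ is cohomologically tame and $(X_k)$ is a geometric presentation with $\dim X_k\leq d$ for all $k$. For any family $(\cE_i)$ of local systems of pointed spaces on $X_j$, the map
\[
\Gamma\Big(X;\prod_i\cE_i\Big)\to\prod_i\Gamma(X;\cE_i)
\]
induces an isomorphism on $\pi_q$ at the basepoint for every $q\geq1$.
\end{lemma}

\begin{proof}
The statement depends only on the fiberwise loop spaces $\Omega\cE_i$, so we may assume that all fibers are connected. By obstruction theory, $\pi_q\Gamma(X;\cE)$ is unchanged when $\cE$ is replaced by its fiberwise Postnikov section $\tau_{\leq q+d}\cE$. Postnikov sections commute with products. So we may assume that all fibers are $r$-truncated, and we induct on $r$.

If $r=1$, then $\Omega\Gamma(X;\cE)$ is the discrete set $H^0(X;\pi_1\cE)$, and Lemma \ref{lem:tame-basic}(2) applies. If $r\geq2$, there is a fiber sequence
\[
\Gamma(X;K(\pi_r\cE,r))\to\Gamma(X;\cE)\to\Gamma(X;\tau_{\leq r-1}\cE).
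\]
For every $q\geq 0$, the $q$th homotopy group of the first term is $H^{r-q}(X;\pi_r\cE)$, and this commutes with products by tameness. The five lemma completes the induction.
\end{proof}

\begin{proposition}\label{prop:sufficient}
Suppose $X$ is a finite-dimensional, cohomologically tame compactum, and $Y$ has a strong expansion consisting of finite-dimensional polyhedra. Then for every space $Z$ the map
\[
\Map(Z,X\times Y)\to\Map(Z,X)\times\Map(Z,Y)
\]
is an equivalence. In particular, $X\times Y$ is a strong product.
\end{proposition}

\begin{proof}
Fix a geometric presentation $(X_k)$ of bounded dimension. First let $Y=P$ be a connected finite-dimensional polyhedron. We claim that $(X_k\times P)$ has limit $\sh(X\times P)$. By \eqref{eq:tensor}, this means that
\begin{equation}\label{eq:comparison}
h_X(\Map(P,Q))\to\Map(P,h_X(Q))
\end{equation}
is an equivalence for all $Q\in\Sp$. Both sides take pushouts in the variable $P$ to pullbacks, and they agree when $P$ is a point. Up to homotopy, $P$ is obtained from a wedge of circles by finitely many mapping cones on maps out of wedges of spheres of positive dimension. So it suffices to treat $P=\bigvee_{i\in I}S^n$ with $n\geq1$.

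Evaluation at the wedge point maps both sides of \eqref{eq:comparison} to $h_X(Q)$. Each component of $h_X(Q)$ contains a point represented by a map $f\from X_j\to Q$. Let $\cE$ be the local system $x\mapsto\Omega^{n-1}(Q,f(x))$ on $X_j$. The map between the fibers over $f$ is
\[
\Omega\,\Gamma\Big(X;\prod_I\cE\Big)\to\Omega\prod_I\Gamma(X;\cE),
\]
which is an equivalence by Lemma \ref{lem:sections}. This proves the claim, and it follows that
\[
\Map(Z,X\times P)=\holim_k h_Z(X_k\times P)=\Map(Z,X)\times h_Z(P).
\]

Next let $P$ be a finite-dimensional polyhedron with components $P_a$, $a\in A$. Products of spaces distribute over filtered colimits, so $\sh(X\times P)$ is the limit of the spaces $\coprod_aX_{\kappa(a)}\times P_a$, indexed by functions $\kappa\from A\to\mathbb{N}$. Given $g\from Z\to P$, put $Z_a=g^{-1}(P_a)$. The fiber of $\Map(Z,X\times P)\to h_Z(P)$ over $g$ is
\[
\holim_\kappa\prod_a h_{Z_a}(X_{\kappa(a)})=\prod_a\Map(Z_a,X)=\Map(Z,X),
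\]
as required.

Finally, let $Y\to(P_\lambda)$ be a strong expansion by finite-dimensional polyhedra. Since $X$ is compact, the function space $Q^X$ has CW homotopy type \cite{milnor}, and $h_{X\times Y}(Q)=h_Y(Q^X)$. Hence $\sh(X\times Y)=\lim\sh(X\times P_\lambda)$, and the result follows by passing to the limit.
\end{proof}

Recall that $X$ is \emph{cohomologically locally connected} if, for every $n$, each closed neighborhood $U$ of a point contains a closed neighborhood $V$ of that point such that $\rH^n(U;\Z)\to\rH^n(V;\Z)$ is zero.

\begin{corollary}\label{cor:clc}
Suppose $X$ is a finite-dimensional, cohomologically locally connected compactum. Then $X\times Y$ is a strong product for every space $Y$ that has a strong expansion consisting of finite-dimensional polyhedra.
\end{corollary}

\begin{proof}
We check that $X$ is cohomologically tame. Shrinking twice and using the universal coefficient theorem for compacta, we can choose $V$ in the definition so that $\rH^n(U;A)\to\rH^n(V;A)$ is zero for all abelian groups $A$ at once.

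Given $f\from X\to K$ and local systems $L_i$ on $K$, choose injective resolutions $f^*L_i\to\mathcal{I}_i^\bullet$ of sheaves on $X$. The $n$th cohomology sheaf of $\prod\mathcal{I}_i^\bullet$ has stalk
\[
\colim_{U\ni x}\prod_iH^n(U;f^*L_i)
\]
at $x$. All the $f^*L_i$ are constant on one neighborhood of $x$. By the first paragraph, the stalk is therefore $\prod_i(L_i)_{f(x)}$ for $n=0$ and zero for $n>0$. So $\prod\mathcal{I}_i^\bullet$ is an injective resolution of $f^*\prod L_i$. Taking global sections gives tameness, and Proposition \ref{prop:sufficient} applies.
\end{proof}

\begin{remark}\label{rem:acyclic}
Let $D$ be a finite acyclic $2$-complex whose fundamental group $G$ is finite and nontrivial, such as a spine of the Poincar\'e homology sphere. Let $X$ be the one-point union of a null sequence of copies of $D$. Every point of $X$ has arbitrarily small acyclic closed neighborhoods, so Corollary \ref{cor:clc} applies. However, the retractions onto the copies of $D$ give infinitely many homotopy classes of maps $X\to K(G,1)$, so $X$ is not an FANR.
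\end{remark}

\section{Products with the infinite rose}\label{sec:rose}

Throughout this section $X$ is a compactum with a basepoint, and $(X_k)$ is any presentation. For $k\leq m$, let $\Phi_{k,m}$ be the fiber of $X_m\to X_k$. Let $B_{k,m}$ be the unreduced suspension of $\Phi_{k,m}$, based at a pole. There are natural maps $\Phi_{k,m'}\to\Phi_{j,m}$ and $B_{k,m'}\to B_{j,m}$ for $j\leq k$ and $m\leq m'$.

These suspensions arise from the product with a single petal. Define
\[
E_{k,m}=X_k\sqcup_{X_m}(X_m\times S^1),
\]
and let $G_{k,m}$ be the fiber of the natural map $E_{k,m}\to X_k\times S^1$. This map has a section over $X_k\vee S^1$, so it is surjective on homotopy groups. Hence $\pi_nG_{k,m}\to\pi_nE_{k,m}$ is injective for $n\geq1$. Note that $G_{m,m}$ is contractible.

\begin{lemma}\label{lem:retract}
The pointed space $B_{k,m}$ is a retract of $G_{k,m}$, naturally in $k$ and $m$.
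\end{lemma}

\begin{proof}
Write $\Phi=\Phi_{k,m}$. Taking fibers over a point of $X_k$ commutes with pushouts \cite{mather}. So the fiber of $E_{k,m}\to X_k$ is $(\Phi\times S^1)/(\Phi\times\ast)$, and $G_{k,m}$ is the fiber of the projection from this space to $S^1$. That fiber is the infinite cyclic cover, obtained from $\Phi\times\mathbb{R}$ by collapsing each $\Phi\times\{t\}$, $t\in\Z$, to its own point. It retracts onto the image of $\Phi\times[0,1]$, which is $B_{k,m}$.
\end{proof}

The next lemma is the only place where the infinitely many petals of $R$ are used.

\begin{lemma}\label{lem:petals}
Let $n\geq1$, and suppose that every strong shape morphism $S^{n-1}\to X\times R$ is determined by its projections. Then for every $j$ there is $k\geq j$ such that
\[
\lim_m\pi_nB_{k,m}\to\lim_m\pi_nB_{j,m}
\]
is the trivial homomorphism.
\end{lemma}

\begin{proof}
Form the pushouts $Y_k=X_k\sqcup_X(X\times R)$ in $\Pro(\Sp)$, and let $F_k$ be the fiber of $|Y_k|\to X_k\times R$. Pushouts commute with limits of towers, so $\lim Y_k=X\times R$. Thus $F=\holim F_k$ is the fiber of
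\[
\theta\from|X\times R|\to|X|\times R.
\]
The inclusions of the two factors in $X\times R$ show that $\theta$ is surjective on $\pi_n$. The hypothesis says that $\theta$ is injective on free homotopy classes of maps from $S^{n-1}$, so its kernel on $\pi_{n-1}$ is trivial. Therefore $\pi_{n-1}F$ is trivial. By the Milnor sequence \cite[IX.3.1]{bousfield-kan}, so is $\lim^1_k\pi_nF_k$.

Let $G_k=\holim_mG_{k,m}$. This is the fiber of $|X_k\sqcup_X(X\times S^1)|\to X_k\times S^1$. Fix $j$, and number the petals of $R$ by the integers $i\geq j$. Including the $i$th petal and retracting onto it give maps
\[
\iota_i\from G_k\to F_k,\qquad\rho_i\from F_k\to G_k,
\]
compatible with the bonding maps in $k$. The composite $\rho_i\iota_i$ is the identity. For $i\neq i'$ the composite $\rho_i\iota_{i'}$ is null, since it factors through the fiber of the identity of $X_k$.

The map $\pi_nG_k\to\lim_m\pi_nG_{k,m}$ is surjective. Suppose that the conclusion fails for $j$. By Lemma \ref{lem:retract}, for every $k\geq j$ there are then an element $g_k\in\pi_nG_k$ and an integer $m(k)\geq k$ such that $g_k$ has nontrivial image in $\pi_nG_{j,m(k)}$. Place $g_k$ on the $k$th petal, setting $\ell_k=\iota_k(g_k)\in\pi_nF_k$. Because $\lim^1\pi_nF_k$ is trivial, there are $c_k\in\pi_nF_k$ with $c_k=\ell_kc_{k+1}$, where bonding maps are omitted. For every $N>j$ we obtain
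\[
c_j=\ell_j\ell_{j+1}\cdots\ell_{N-1}c_N\quad\text{in }\pi_nF_j.
\]

Given $k\geq j$, take $N>m(k)$, apply $\rho_k$ to this equation, and project to $\pi_nG_{j,m(k)}$. The factors $\ell_i$ with $i\neq k$ become trivial. So does $c_N$, because $G_N\to G_{j,m(k)}$ factors through the contractible space $G_{N,N}$. Thus $\rho_k(c_j)$ and $g_k$ have the same image in $\pi_nG_{j,m(k)}$. In particular,
\begin{equation}\label{eq:all-petals}
\text{for every $k\geq j$, the image of $\rho_k(c_j)$ in $\pi_nE_{j,m(k)}$ is nontrivial.}
\end{equation}

Now let $T$ be the CW complex obtained by gluing the spaces $E_{j,m(i)}$, $i\geq j$, along their common subcomplex $X_j$. By \eqref{eq:tensor}, the pro-space $X\times R$ is the colimit of one copy of $X\times S^1$ for each petal, glued along $X$. Using $X\to X_{m(i)}$ on the $i$th petal therefore defines a morphism $Y_j\to T$. The image of $c_j$ in $\pi_nT$ is represented by a map from a compact sphere, so it lies in the union of finitely many of the $E_{j,m(i)}$. For any other index $k$, the retraction $T\to E_{j,m(k)}$ sends this map into $X_j$. The resulting element of $\pi_nX_j$ is the projection of $c_j$, which is trivial by the definition of $F_j$. This contradicts \eqref{eq:all-petals}.
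\end{proof}

The case $n=1$ already answers Marde\v{s}i\'c's question.

\begin{corollary}\label{cor:point}
Suppose $X$ is a compactum with infinitely many components, or a continuum whose fundamental pro-group is not Mittag-Leffler. Then two distinct strong shape morphisms from a point to $X\times R$ have the same projections.
\end{corollary}

\begin{proof}
Suppose that morphisms from a point, and hence from $S^0$, are determined by their projections. Take a geometric presentation and any basepoint $x\in X$. The group $\pi_1B_{k,m}$ is naturally the free group on the pointed set $\pi_0\Phi_{k,m}$, with the basepoint as identity. By Lemma \ref{lem:petals}, for each $j$ there is $k$ such that
\[
\lim_m\pi_0\Phi_{k,m}\to\lim_m\pi_0\Phi_{j,m}
\]
is constant.

Suppose $x'\in X$ and $x$ project to the same component of $X_k$. A path joining their projections, together with $x'$, determines an element of $\lim_m\pi_0\Phi_{k,m}$. It follows that $x'$ and $x$ project to the same component of every $X_m$, and so lie in the same component of $X$. Thus the components of $X$ are open, and there are finitely many.

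Similarly, each $\gamma\in\pi_1X_k$ determines an element of $\lim_m\pi_0\Phi_{k,m}$. The triviality of its image in $\pi_0\Phi_{j,m}$ says that the image of $\gamma$ in $\pi_1X_j$ comes from $\pi_1X_m$. This holds for all $m$, which is the Mittag-Leffler condition.
\end{proof}

\section{Double towers and the characterization}\label{sec:double}

A \emph{double tower} is a family of objects $A_{k,m}$, $k\leq m$, with compatible morphisms $A_{k,m'}\to A_{j,m}$ for $j\leq k$ and $m\leq m'$.

\begin{definition}
A double tower of abelian groups is \emph{negligible} if for every $j$ there is $k\geq j$ with the following property: for every $m\geq j$ there is $m'\geq k,m$ such that $A_{k,m'}\to A_{j,m}$ is zero. A map of double towers is a \emph{near isomorphism} if its kernel and cokernel are negligible.
\end{definition}

A double tower of abelian groups defines an object $((A_{k,m})_m)_k$ of the abelian category $\Pro(\Pro(\Ab))$, and this assignment is exact. The negligible double towers are those that become zero. So they are closed under subobjects, quotients and extensions, and the near isomorphisms are the maps that become isomorphisms. If $A$ is negligible and $T$ is any double tower of spaces, then $H_s(T_{k,m};A_{k,m})$ is negligible as well.

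\begin{lemma}\label{lem:hurewicz}
Let $n\geq1$, and let $B$ be a double tower of simply connected pointed spaces. If $H_tB$ is negligible for $0<t\leq n$, then the Hurewicz map $\pi_{n+1}B\to H_{n+1}B$ is a near isomorphism.
\end{lemma}

\begin{proof}
Let $B\langle r\rangle$ be the $(r-1)$-connected cover, so that $B\langle2\rangle=B$. We show by induction on $r\leq n+1$ that $B\langle r\rangle\to B$ induces near isomorphisms on all homology groups. If this holds for some $r\leq n$, then $\pi_rB=H_rB\langle r\rangle$ is negligible. The zero homomorphism induces a null map of Eilenberg--MacLane spaces, so every reduced homology group of $K(\pi_rB,r-1)$ is negligible. This space is the fiber of $B\langle r+1\rangle\to B\langle r\rangle$, and the Serre spectral sequence gives the inductive step. The lemma follows because $\pi_{n+1}B=H_{n+1}B\langle n+1\rangle$.
\end{proof}

For the next two lemmas, let $(X_k)$ be a pointed presentation of $X$ in which every $X_k$ is connected and every bonding map is surjective on $\pi_1$. Then each $\Phi_{k,m}$ is connected and each $B_{k,m}$ is simply connected. We write $(X_k,X_m)$ for the pair obtained from the mapping cylinder of $X_m\to X_k$.

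\begin{lemma}\label{lem:coefficients}
Suppose $\rH_t\Phi$ is negligible for all $t<n$. Then for every $j$ there is $k\geq j$ with the following property. For every $m\geq j$ there is $m'\geq k,m$ such that the maps
\[
H_n(X_k,X_{m'};L)\to H_n(X_j,X_m;L),\qquad H^n(X_j,X_m;L)\to H^n(X_k,X_{m'};L)
\]
are zero for all local systems $L$ on $X_j$.
\end{lemma}

\begin{proof}
Call a bonding map of $\Phi$ \emph{small} if it is zero on $\rH_t(-;\Z)$ for all $t<n$. Apply negligibility $2n$ times, choosing the first indices before $m$ is given. We obtain $k$ such that, for every $m$, some bonding map $\Phi_{k,m'}\to\Phi_{j,m}$ is a composite of $2n$ small ones. By the universal coefficient theorems, a composite of two small maps is zero on $\rH_t(-;A)$ and $\rH^t(-;A)$ for all $t<n$ and all abelian groups $A$.

Consider the relative Serre spectral sequence
\begin{equation}\label{eq:serre}
H_s\big(X_k;\rH_t(\Phi_{k,m};L)\big)\Longrightarrow H_{s+t+1}(X_k,X_m;L)
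\end{equation}
and its cohomological counterpart. They give natural filtrations of the relative groups in degree $n$, with $n$ graded pieces, indexed by $0\leq t<n$. A composite of two small maps is zero on each graded piece. So a composite of $2n$ small maps is zero on the whole group.
\end{proof}

\begin{lemma}\label{lem:negligible}
Suppose that every strong shape morphism from a sphere to $X\times R$ is determined by its projections. Then $\rH_n\Phi$ is negligible for all $n$.
\end{lemma}

\begin{proof}
We have $\rH_0\Phi=0$. Let $n\geq1$, and assume that $\rH_t\Phi$ is negligible for $t<n$. Put $\Lambda_k=\Z[\pi_1X_k]$ and
\[
A_{k,m}=H_{n+1}(X_k,X_m;\Lambda_k).
\]
Apply \eqref{eq:serre} with integer coefficients over the universal cover of $X_k$. The rows $t<n$ are negligible, so the edge map $H_n\Phi\to A$ is a near isomorphism. Since $\rH_{t+1}B=\rH_t\Phi$, Lemma \ref{lem:hurewicz} shows that $\pi_{n+1}B\to H_n\Phi$ is a near isomorphism too. Thus $\pi_{n+1}B$, $H_n\Phi$ and $A$ are isomorphic in $\Pro(\Pro(\Ab))$, and it suffices to show that $A$ is negligible.

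Taking the limit in the inner index is a functor $\Pro(\Pro(\Ab))\to\Pro(\Ab)$. By Lemma \ref{lem:petals} it sends $\pi_{n+1}B$ to zero. Hence
\begin{equation}\label{eq:lim-zero}
\text{for every $j$ there is $k\geq j$ such that }\lim_mA_{k,m}\to\lim_mA_{j,m}\text{ is zero.}
\end{equation}

Next we show that, for each fixed $j$, the tower $(A_{j,m})_m$ is Mittag-Leffler. Given $l\geq j$, let $l'$ be the index that Lemma \ref{lem:coefficients} assigns to $l$. Given $m\geq l$, let $m'$ be the corresponding second index. The exact sequences of the triples $(X_j,X_{l'},X_{m'})$ and $(X_j,X_l,X_m)$ give a commutative square
\[
\begin{array}{ccc}
A_{j,l'}&\stackrel{\partial}{\longrightarrow}&H_n(X_{l'},X_{m'};\Lambda_j)\\
\big\downarrow&&\big\downarrow\\
A_{j,l}&\stackrel{\partial}{\longrightarrow}&H_n(X_l,X_m;\Lambda_j).
\end{array}
\]
The right vertical map is zero, and the kernel of the lower horizontal map is the image of $A_{j,m}$. So the image of $A_{j,l'}$ in $A_{j,l}$ lies in the image of $A_{j,m}$ for every $m\geq l$, as claimed.

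Finally, given $j$, choose $k$ as in \eqref{eq:lim-zero}. In a Mittag-Leffler tower, the stable image in each term is the image of the inverse limit. So for every $m\geq k$ there is $m'$ such that the image of $A_{k,m'}$ in $A_{k,m}$ comes from the limit of the tower $A_{k,\bullet}$. By \eqref{eq:lim-zero}, the map $A_{k,m'}\to A_{j,m}$ is zero. The cases $j\leq m<k$ follow from the case $m=k$. Thus $A$ is negligible.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose $X$ is a finite-dimensional compactum. The following are equivalent.
\begin{enumerate}
\item $X\times P$ is a strong product for every finite-dimensional polyhedron $P$.
\item $X\times R$ is a strong product.
\item Every strong shape morphism from a sphere to $X\times R$ is determined by its two projections.
\item $X$ is cohomologically tame.
\end{enumerate}
The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ hold for all compacta.
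\end{theorem}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are immediate, and $(4)\Rightarrow(1)$ is contained in Proposition \ref{prop:sufficient}. Assume (3), with no hypothesis on the dimension of $X$.

By Corollary \ref{cor:point}, $X$ has finitely many components. Each is a retract of $X$ and so satisfies (3). A finite disjoint union of cohomologically tame compacta is cohomologically tame, so we may assume that $X$ is connected. Choose a basepoint and a geometric presentation. By Corollary \ref{cor:point} again, the tower $(\pi_1X_k)$ is Mittag-Leffler. Let $X_k'\to X_k$ be the covering space corresponding to the stable image in $\pi_1X_k$. The bonding maps lift to maps $X'_{k+1}\to X'_k$ that are surjective on $\pi_1$, and $X_l\to X_k$ lifts to $X_k'$ for all large $l$. Pointed lifts are unique, so the two towers are equivalent in $\Pro(\Sp)$. We replace $(X_k)$ by the presentation $(X_k')$, to which Lemmas \ref{lem:coefficients} and \ref{lem:negligible} apply.

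Put $H^n(X_k,X;L)=\colim_mH^n(X_k,X_m;L)$, and fix $j$ and $n$. By those two lemmas there are $l\geq k\geq j$ such that the maps
\[
H^{n+1}(X_j,X;L)\to H^{n+1}(X_k,X;L),\qquad H^n(X_k,X;L)\to H^n(X_l,X;L)
\]
are zero for all local systems $L$ on $X_j$. By the long exact sequences of the pairs, the first statement implies that $H^n(X_k;L)\to H^n(X;L)$ is surjective. The second implies that the kernel of this surjection dies in $H^n(X_l;L)$. Therefore
\[
H^n(X;L)\cong\im\big(H^n(X_k;L)\to H^n(X_l;L)\big),
\]
naturally in $L$. The cohomology of a CW complex commutes with products of local systems, and so does the formation of images. Hence $X$ is cohomologically tame.
\end{proof}

\end{document}
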